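\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{proposition*}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On the norms of embeddings of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $G$ is a compact Abelian group, $H$ is a finite Abelian group, and $H^N$ is the largest power of $H$ that is a quotient of $G$, then for $n \geq N$ every injective algebra homomorphism $L_1(H^n) \rightarrow L_1(G)$ has norm at least $2^{(n-N)/164}$. When $G$ is infinite there is one of norm at most $|H|^{(n-N)/2}$. Sanders had proved the lower bound $n^{1/4-o(1)}$ for torsion groups $G$. Our results extend to $L_p$ for $1<p<2$.
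\end{abstract}

\maketitle

\section{Introduction}

Czuron and Wojciechowski \cite{CW}, and after them Sanders \cite{San19}, studied how large the norm of an embedding of one group algebra in another has to be when the two groups have different torsion. Both papers rest on quantitative forms of Cohen's idempotent theorem. In this note we avoid that theorem, and as a result obtain the right order of growth with no restriction on the target group.

We use the notation of \cite{Rud}. A compact Abelian group $G$ carries its Haar probability measure, $L_p(G)$ is an algebra under convolution, and the dual group $\wh{G}$ is written additively. We put $\T:=\R/\Z$ and $\D:=(\Z/2\Z)^\omega$, where $G^\omega$ is the product of countably many copies of $G$. A \textbf{quotient} of $G$ is a compact group onto which $G$ maps by a continuous homomorphism. All logarithms are to base $2$.

If $H$ is a quotient of $G$ then pulling back embeds the algebra $L_1(H)$ isometrically in $L_1(G)$. Our main result is that once the powers of a finite group stop being quotients of $G$, the least norm of an embedding grows exponentially.

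\begin{theorem}\label{thm.main}
Suppose that $G$ and $H$ are Abelian groups, $G$ compact and $H$ finite, and that $H^\omega$ is not a quotient of $G$. Then there is a largest integer $N \geq 0$ for which $H^N$ is a quotient of $G$, and for $n \geq N$ every injective algebra homomorphism $T:L_1(H^n) \rightarrow L_1(G)$ has
\begin{equation*}
\|T\| \geq 2^{(n-N)/164}.
\end{equation*}
If $G$ is infinite then some such $T$ has $\|T\| \leq |H|^{(n-N)/2}$.
\end{theorem}

In particular, there is a continuous injective algebra homomorphism $L_1(H^\omega) \rightarrow L_1(G)$ if and only if $H^\omega$ is a quotient of $G$.

The earlier results are for torsion groups $G$. The explicit bounds in \cite[Theorem 1]{CW} are powers of iterated logarithms of $n$, and Sanders \cite[\S1]{San19} proved $\|T\| \geq n^{1/4-o(1)}$ for large $n$. The bounds in the idempotent theorem have since been sharpened by Carenini (see \cite[\S4]{BGHJN}), but in Sanders' argument this affects only the $o(1)$. An exponential bound $(1+c_{G,H})^n$ was claimed in an early version of \cite{San19} and then withdrawn; the final version suggests that it could be recovered from a conjecture which we discuss at the end of this note. Theorem \ref{thm.main} gives that bound unconditionally and with an absolute base. It also addresses the question in \cite[\S1]{CW} of whether $G$ needs to have bounded exponent: when the hypothesis is expressed through quotients, it does not.

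There is no need to confine attention to powers, or to $L_1$. For $G$ compact and $H$ finite put
\begin{equation*}
\kappa_p(G,H):=\inf\{\|T\|_{p \rightarrow p} : T:L_p(H) \rightarrow L_p(G) \text{ is an injective algebra homomorphism}\}.
\end{equation*}
For an Abelian group $Z$ and $m \in \N$ write $m\cdot Z:=\{mz:z \in Z\}$ and $Z[m]:=\{z \in Z:mz=0\}$. For a prime power $q$, the \textbf{$q$-rank} $r_q(Z)$ is the supremum, possibly infinite, of the $r$ for which $(\Z/q\Z)^r$ embeds in $Z$. The \textbf{rank defect} is
\begin{equation*}
\Delta(G,H):=\max\Big\{0,\ \sup_q\big(r_q(\wh{H})-r_q(\wh{G})\big)\Big\},
\end{equation*}
and it vanishes exactly when $H$ is a quotient of $G$ (see Lemma \ref{lem.embed}).

\begin{theorem}\label{thm.lower}
Suppose that $G$ and $H$ are Abelian groups, $G$ compact and $H$ finite, and that $1 \leq p<2$. Then
\begin{equation*}
\kappa_p(G,H) \geq 2^{(2-p)\Delta(G,H)/164},
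\end{equation*}
and for every integer $m \geq 2$ with $m\cdot\wh{G}$ finite,
\begin{equation*}
\kappa_p(G,H) \geq \left(\frac{|m\cdot\wh{H}|}{|m\cdot\wh{G}|}\right)^{\frac{2-p}{164\log m}}.
\end{equation*}
The bounds for $\kappa_1$ also hold for $\kappa_\infty$.
\end{theorem}

No other values of $p$ are possible. For $2 \leq p<\infty$, sending the characters of $H$ to distinct Rademacher functions and applying Khintchine's inequality shows that $\kappa_p(\D,H)=O(\sqrt{p})$ for every $H$. The next result says that both bounds have the right shape.

\begin{theorem}\label{thm.upper}
Suppose that $G$, $H$ and $p$ are as in Theorem \ref{thm.lower} and $G$ is infinite.
\begin{enumerate}
\item If $G$ is not torsion then $\kappa_p(G,H) \leq C_p^{\Delta(G,H)}$ for $1<p<2$, where $C_p$ depends only on $p$; and $\kappa_1(G,H) \leq (\log 2e_H)^{\Delta(G,H)}$, where $e_H$ is the exponent of $H$.
\item If $G$ is torsion and $m$ is the least natural number with $m\cdot\wh{G}$ finite, then $\kappa_p(G,H) \leq |m\cdot\wh{H}|^{1/p-1/2}$.
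\end{enumerate}
\end{theorem}

Thus for $1<p<2$ and $G$ not torsion, $\log\kappa_p(G,H)$ is comparable to $\Delta(G,H)$ with constants depending on $p$ alone. As an instance of the torsion case, every finite Abelian group $H$ has
\begin{equation*}
|2\cdot H|^{1/164} \leq \kappa_1(\D,H) \leq |2\cdot H|^{1/2}.
\end{equation*}

The other theorem of \cite[\S1]{San19} is that for $1<p<\infty$ with $p \neq 2$, no rearrangement of the characters of $\T$ is equivalent in $L_p$ to the \textbf{Walsh system} $\wh{\D}$. Our estimates identify the groups for which there is such a rearrangement.

\begin{corollary}\label{cor.walsh}
Suppose that $H$ is a compact Abelian group and $1 \leq p<\infty$ with $p \neq 2$. Then some bijection $\wh{H} \rightarrow \wh{\D}$ extends to an isomorphism $L_p(H) \rightarrow L_p(\D)$ if and only if $H$ is topologically isomorphic to the product of $\D$ and a finite group.
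\end{corollary}

The plan of the proof is the one attempted in \cite{San19}. An embedding determines the graph of a map from a finite subset of $\wh{G}$ onto $\wh{H}$; one finds a part of this graph with small doubling; and one compares the effect of dilation on its two coordinates. The obstacle described there is that the fibres of the map can have very different sizes, so that the part one finds may lie over very little of $\wh{H}$. We get past this in Proposition \ref{prop.energy}, which shows that a union of many fibres of similar size has large additive energy even when it is a negligible proportion of the graph. The other new ingredient is the telescoping argument in Proposition \ref{prop.ent}, which handles all $G$ with constants independent of the prime power concerned.

\section{The entropic content of the main theorems}\label{sec.ent}

Our random variables take finitely many values, and $\Ent[X]$ is the Shannon entropy of $X$. We write $X'$ and $X''$ for independent copies of $X$. If $X$ takes values in an Abelian group then its \textbf{entropic doubling} is
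\begin{equation*}
d[X]:=\Ent[X-X']-\Ent[X] \geq 0.
\end{equation*}
Besides the chain rule we need three standard facts, for which see \cite{Tao} and the appendix of \cite{GGMT}. The first is \textbf{submodularity}: if each of $W_1$ and $W_2$ determines $W_0$ then
\begin{equation}\label{eqn.sub}
\Ent[W_0]+\Ent[W_1,W_2] \leq \Ent[W_1]+\Ent[W_2].
\end{equation}
The others are Ruzsa's triangle inequality and the Kaimanovich--Vershik inequality: for independent $W_1,W_2,W_3$ in an Abelian group,
\begin{align}
\label{eqn.ruz} \Ent[W_1-W_3]+\Ent[W_2] & \leq \Ent[W_1-W_2]+\Ent[W_2-W_3],\\
\label{eqn.kv} \Ent[W_1+W_2+W_3]+\Ent[W_1] & \leq \Ent[W_1+W_2]+\Ent[W_1+W_3].
\end{align}

The next two lemmas are essentially known, and we prove them in order to fix the constants. The first is a form of the fibring inequality of Green, Manners and Tao \cite[Proposition 1.4]{GMT}.

\begin{lemma}\label{lem.fib}
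Suppose that $X$ takes values in an Abelian group, $\phi$ is a homomorphism on that group, and $X^s$ is $X$ conditioned on $\phi(X)=s$. Then, with $s$ distributed as $\phi(X)$,
\begin{equation*}
\E_s\, d[X^s] \leq 2(d[X]-d[\phi(X)]).
\end{equation*}
In particular $d[\phi(X)] \leq d[X]$.
\end{lemma}
\begin{proof}
By the chain rule $\Ent[X]=\Ent[\phi(X)]+\E_s\Ent[X^s]$ and
\begin{equation*}
\Ent[X-X'] \geq \Ent[\phi(X)-\phi(X')]+\Ent[X-X' \mid \phi(X),\phi(X')].
\end{equation*}
Hence $d[X]-d[\phi(X)] \geq \E_{s,t}\Ent[X^s-(X')^t]-\E_s\Ent[X^s]$. On the other hand (\ref{eqn.ruz}) gives $d[X^s]+\Ent[X^s]+\Ent[X^t] \leq 2\Ent[X^s-(X')^t]$, and we average this over $s$ and $t$.
\end{proof}

The second is an entropic version of Bukh's bound for sums of dilates \cite{Buk}, due with other constants to Gowers, Green, Manners and Tao \cite{GGMT}.

\begin{lemma}\label{lem.dil}
Suppose that $X$ takes values in an Abelian group and $m \geq 2$ is an integer. Then $\Ent[X-mX'] \leq \Ent[X]+5d[X]\log m$.
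\end{lemma}
\begin{proof}
For $m \geq 1$ put $D_m[X]:=\Ent[X-mX']-\Ent[X]$. Each of the pairs $(X,X')$ and $(X''-X',X-X''-mX')$ determines $X-(m+1)X'$, and together they determine $(X,X',X'')$. By (\ref{eqn.sub}) and then (\ref{eqn.kv}),
\begin{align*}
\Ent[X-(m+1)X'] & \leq \Ent[X''-X']+\Ent[X-X''-mX']-\Ent[X]\\
& \leq \Ent[X-mX']+2d[X].
\end{align*}
So $D_{m+1}[X] \leq D_m[X]+2d[X]$. As $D_1[X]=d[X]$, we get $D_2[X] \leq 3d[X]$ and $D_3[X] \leq 5d[X]$, which settles $m=2$ and $m=3$. Next, (\ref{eqn.ruz}) applied to $X$, $2X''$ and $2mX'$ gives $D_{2m}[X] \leq D_2[X]+D_m[2X]$. Therefore both $D_{2m}[X]$ and $D_{2m+1}[X]$ are at most $5d[X]+D_m[2X]$. Since $d[2X] \leq d[X]$, the lemma follows by induction.
\end{proof}

For a subgroup $U$ write $h_U[X]:=\Ent[X \mid X+U]$, where $X+U$ is the coset containing $X$. If $W:=X-mX'$ then
\begin{equation*}
\Ent[W] \geq \Ent[W+U \mid X']+\Ent[W \mid W+U,X]=\Ent[X+U]+h_U[mX].
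\end{equation*}
Since $\Ent[X]=\Ent[X+U]+h_U[X]$, Lemma \ref{lem.dil} yields
\begin{equation}\label{eqn.step}
h_U[mX] \leq h_U[X]+5d[X]\log m \quad \text{for all } m \geq 2.
\end{equation}

We shall use the following description of the $q$-rank. If $q=\ell^k$ with $\ell$ prime then
\begin{equation}\label{eqn.rank}
r_q(Z)=\dim_{\F_\ell}\big((\ell^{k-1}\cdot Z)\cap Z[\ell]\big),
\end{equation}
all infinite values being identified. This is because a homomorphism on $(\Z/q\Z)^r$ is injective exactly when it kills no element of order $\ell$. When $Z$ is finite it follows that $\ell^{r_q(Z)}=|\ell^{k-1}\cdot Z|/|q\cdot Z|$.

Throughout, $\pi_1$ and $\pi_2$ are the coordinate projections on a product of two groups. The first part of the next proposition is an entropic counterpart of the dilation argument in \cite[\S2]{San19} and \cite{San18}. The last step in the proof of the second part follows the treatment in \cite{GMT} of reduction modulo $2$ in torsion-free groups.

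\begin{proposition}\label{prop.ent}
Suppose that $V$ and $Y$ are Abelian groups and $X$ is a random variable in $V\times Y$ which is determined by $\pi_1(X)$.
\begin{enumerate}
\item If $m \geq 2$ and $m\cdot V$ is finite then $\Ent[m\pi_2(X)] \leq \log|m\cdot V|+5d[X]\log m$.
\item If $Y$ is finite and $q$ is a prime power then
\begin{equation*}
r_q(Y) \leq r_q(V)+20d[X]+\log|Y|-\Ent[\pi_2(X)].
\end{equation*}
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) take $U:=\{0\}\times Y$. Then $h_U[X]=0$ and
\begin{equation*}
\Ent[m\pi_2(X)] \leq \Ent[mX]=\Ent[m\pi_1(X)]+h_U[mX],
\end{equation*}
so the claim follows from (\ref{eqn.step}).

For (2) write $q=\ell^k$ with $\ell$ prime; we may assume that $r_q(V)$ is finite. This time take $U:=\{0\}\times Y[\ell]$, and put
\begin{equation*}
X_j:=\ell^jX, \qquad d_j:=d[X_j], \qquad u_j:=h_U[X_j].
\end{equation*}
Then $u_0=0$, and $d_0 \geq d_1 \geq \dots \geq 0$ by Lemma \ref{lem.fib}.

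We first bound $u_{k-1}$. A direct appeal to (\ref{eqn.step}) would lose a factor of $k$, so we apply it inside fibres. Fix $j$ and let $W^s$ be $X_j$ conditioned on $X_{j+2}=s$. Since $\ell\cdot U=\{0\}$, each of $X_j+U$ and $X_{j+1}+U$ determines $X_{j+2}$, and hence
\begin{equation*}
u_j=\E_s\, h_U[W^s] \quad\text{and}\quad u_{j+1}=\E_s\, h_U[\ell W^s].
\end{equation*}
By (\ref{eqn.step}), and Lemma \ref{lem.fib} for multiplication by $\ell^2$,
\begin{equation*}
u_{j+1}-u_j \leq 5\,\E_s\, d[W^s]\log\ell \leq 10(d_j-d_{j+2})\log\ell.
\end{equation*}
The sum over $0 \leq j \leq k-2$ (which is empty if $k=1$) telescopes to give
\begin{equation}\label{eqn.tel}
u_{k-1} \leq 10(d_0+d_1-d_{k-1}-d_k)\log\ell \leq (20d_0-10d_{k-1})\log\ell.
\end{equation}

Given $X_k$, the variable $\pi_1(X_{k-1})$ is confined to a coset of $(\ell^{k-1}\cdot V)\cap V[\ell]$. Moreover $X_k$ and $\pi_1(X_{k-1})$ together determine $X_{k-1}+U$. By (\ref{eqn.rank}) we therefore have
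\begin{equation}\label{eqn.drop}
\Ent[X_{k-1}]-\Ent[X_k]=\Ent[X_{k-1} \mid X_k] \leq r_q(V)\log\ell+u_{k-1}.
\end{equation}

Finally, let $\psi:V\times Y \rightarrow Y/(q\cdot Y)$ be the natural map and put $W:=X_{k-1}-\ell X_{k-1}'$. Then $\psi(W)=\psi(X_{k-1})$, so
\begin{equation*}
\Ent[W] \geq \Ent[\psi(X_{k-1})]+\Ent[W \mid X_{k-1}]=\Ent[\psi(X_{k-1})]+\Ent[X_k].
\end{equation*}
Lemma \ref{lem.dil} bounds the left hand side by $\Ent[X_{k-1}]+5d_{k-1}\log\ell$, and with (\ref{eqn.tel}) and (\ref{eqn.drop}) this gives
\begin{equation*}
\Ent[\psi(X_{k-1})] \leq (r_q(V)+20d_0)\log\ell.
\end{equation*}
The homomorphism $y \mapsto \ell^{k-1}y+q\cdot Y$ on $Y$ has a kernel of size $|Y|\ell^{-r_q(Y)}$, whence
\begin{equation*}
\Ent[\psi(X_{k-1})] \geq r_q(Y)\log\ell-(\log|Y|-\Ent[\pi_2(X)]).
\end{equation*}
The term in parentheses is non-negative, so dividing by $\log\ell \geq 1$ completes the proof.
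\end{proof}

\section{Proof of Theorem \ref{thm.lower}}\label{sec.lower}

The \textbf{additive energy} $E(A)$ of a finite set $A$ in an Abelian group counts the solutions in $A$ of $a_1+a_2=a_3+a_4$. We pass from energy to entropy with the following variant of Tao's entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}.

\begin{lemma}\label{lem.bsg}
Suppose that $A$ is a finite non-empty set in an Abelian group and $E(A) \geq |A|^3/K$. Then there is a random variable $X$ in $A$ with
\begin{equation*}
20d[X]+\log|A|-\Ent[X] \leq 41\log K.
\end{equation*}
\end{lemma}
\begin{proof}
Let $(W_1,W_2,W_3,W_4)$ be a uniformly random solution in $A$ of $W_1+W_2=W_3+W_4$, and let $S$ be the common sum. Conditionally on $S$, the pairs $(W_1,W_2)$ and $(W_3,W_4)$ are independent and identically distributed. Thus $\log E(A)=\Ent[W_3,W_4]+\Ent[W_1 \mid S]$, and so
\begin{equation*}
\Ent[W_1 \mid S] \geq \log|A|-\log K.
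\end{equation*}
Each of $(W_1,W_3)$ and $(W_2,W_4)$ determines $W_1-W_3$, so by (\ref{eqn.sub})
\begin{equation*}
\Ent[W_1-W_3 \mid S] \leq \Ent[W_1-W_3] \leq 4\log|A|-\log E(A) \leq \log|A|+\log K.
\end{equation*}
If $X^s$ is $W_1$ conditioned on $S=s$, it follows that $\E_s(\log|A|-\Ent[X^s]) \leq \log K$ and $\E_s\,d[X^s] \leq 2\log K$. Hence some $X^s$ is as required.
\end{proof}

For compact Abelian groups $G$ and $H$ and a finite set $\Gamma \subset \wh{G}\times\wh{H}$ we write
\begin{equation*}
F_\Gamma(x,y):=\sum_{(\gamma,\lambda) \in \Gamma}{\gamma(x)\lambda(y)} \quad \text{for } x \in G,\ y \in H,
\end{equation*}
and call $\Gamma_\lambda:=\{\gamma:(\gamma,\lambda) \in \Gamma\}$ the \textbf{fibre} over $\lambda$. Energy is extracted from $L_p$-bounds by log-convexity in \cite{HW} and \cite{San19}. We do the same, but on $H$ only and for each $x \in G$ separately. The gain is that $F_\Gamma(x,\cdot)$ has at most $|\pi_2(\Gamma)|$ frequencies, however large the fibres are.

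\begin{proposition}\label{prop.energy}
Suppose that $G$ and $H$ are compact Abelian groups; $1 \leq p<2$; and $\Gamma \subset \wh{G}\times\wh{H}$ is finite and non-empty with
\begin{equation}\label{eqn.hyp}
\|F_\Gamma\|_{L_p(G\times H)} \leq ML^{1-1/p}, \quad\text{where } L:=|\pi_2(\Gamma)|.
\end{equation}
Suppose also that $\Lambda \subset \pi_2(\Gamma)$ and $J,w>0$ have $|\Lambda| \geq L/J$ and $w \leq |\Gamma_\lambda| \leq 2w$ for all $\lambda \in \Lambda$. Then $A:=\Gamma\cap\pi_2^{-1}(\Lambda)$ satisfies
\begin{equation*}
E(A) \geq \big((4J)^pM^4\big)^{-\frac{1}{2-p}}|A|^3.
\end{equation*}
\end{proposition}
\begin{proof}
Define functions on $G$ by
\begin{equation*}
\nu(x):=L^{\frac{1}{p}-1}\|F_\Gamma(x,\cdot)\|_{L_p(H)}, \quad \rho(x):=\|F_A(x,\cdot)\|_{L_2(H)}^2, \quad \tau(x):=\|F_A(x,\cdot)\|_{L_4(H)}^4.
\end{equation*}
Then $\int\nu \leq \|\nu\|_{L_p(G)} \leq M$, and by orthogonality $\int\rho=|A|$ and $\int\tau=E(A)$. Parseval's identity on $H$ gives the pointwise bound
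\begin{equation}\label{eqn.rho}
L\rho(x)=L\sum_{\lambda \in \Lambda}{\Big|\sum_{\gamma \in \Gamma_\lambda}{\gamma(x)}\Big|^2} \leq 4Jw^2|\Lambda|^2 \leq 4J|A|^2.
\end{equation}

If $f$ is a linear combination of $L$ characters of $H$ then $\|f\|_\infty^2 \leq L\|f\|_2^2 \leq L\|f\|_\infty^{2-p}\|f\|_p^p$. Hence $\|f\|_\infty \leq L^{1/p}\|f\|_p$, and we have Nikolskii's inequality $\|f\|_r \leq L^{1/p-1/r}\|f\|_p$ for $r \geq p$. We use this with $r=4/(4-p)$, which is at least $p$ because $(2-p)^2 \geq 0$, to get
\begin{equation*}
\|F_\Gamma(x,\cdot)\|_{L_{4/(4-p)}(H)} \leq L^{p/4}\nu(x).
\end{equation*}
The conjugate exponent is $4/p$, and since $\frac{p}{4}=\frac{p-1}{2}+\frac{2-p}{4}$, log-convexity gives
\begin{equation*}
\|F_A(x,\cdot)\|_{L_{4/p}(H)} \leq \rho(x)^{\frac{p-1}{2}}\tau(x)^{\frac{2-p}{4}}.
\end{equation*}
As $A$ is made up of whole fibres, $F_A(x,\cdot)$ is the orthogonal projection of $F_\Gamma(x,\cdot)$ onto the span of $\Lambda$. By H\"older's inequality, then,
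\begin{equation*}
\rho(x)=\langle F_A(x,\cdot),F_\Gamma(x,\cdot)\rangle_{L_2(H)} \leq \rho(x)^{\frac{p-1}{2}}\tau(x)^{\frac{2-p}{4}}L^{p/4}\nu(x).
\end{equation*}
Taking fourth powers, rearranging, and inserting (\ref{eqn.rho}), we find that
\begin{equation*}
\rho^{6-p} \leq (L\rho)^p\tau^{2-p}\nu^4 \leq (4J|A|^2)^p\tau^{2-p}\nu^4
\end{equation*}
everywhere on $G$. Now take $(6-p)$th roots and integrate. The exponents $\frac{2-p}{6-p}$ and $\frac{4}{6-p}$ sum to $1$, so H\"older's inequality on $G$ gives
\begin{equation*}
|A|^{6-p} \leq (4J|A|^2)^pE(A)^{2-p}M^4,
\end{equation*}
which is the claimed bound.
\end{proof}

\begin{corollary}\label{cor.X}
Suppose that $G$, $H$, $p$ and $\Gamma$ are as in Proposition \ref{prop.energy}, so that (\ref{eqn.hyp}) holds. Then there is a random variable $X$ in $\Gamma$ with
\begin{equation*}
20d[X]+\log L-\Ent[\pi_2(X)] \leq \frac{164\log M+82\log(4\log 2|\Gamma|)}{2-p}.
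\end{equation*}
\end{corollary}
\begin{proof}
The sizes of the non-empty fibres fall into at most $J:=\log 2|\Gamma|$ dyadic ranges, so there are $\Lambda$, $w$ and $A$ as in Proposition \ref{prop.energy}. Let $X$ be given by Lemma \ref{lem.bsg} with $K:=((4J)^pM^4)^{1/(2-p)}$. The fibres of $A$ have size at most $2w$, and $|A| \geq wL/J$, so
\begin{equation*}
\log L-\Ent[\pi_2(X)] \leq \log 2wL-\Ent[X] \leq \log 2J+\log|A|-\Ent[X].
\end{equation*}
The quantity to be estimated is therefore at most $41\log K+\log 2J$, and the result follows since $41p+(2-p) \leq 82$.
\end{proof}

The dependence on $|\Gamma|$ is weak enough to be removed by the tensor power trick.

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Let $T:L_p(H) \rightarrow L_p(G)$ be an injective algebra homomorphism and put $M:=\|T\|_{p \rightarrow p}$. The characters of $H$ are non-zero idempotents, any two of which convolve to $0$, and so the same is true of their images. By the Riemann--Lebesgue lemma there are finite, non-empty, pairwise disjoint sets $\Gamma_\lambda \subset \wh{G}$ with $(T\lambda)(x)=\sum_{\gamma \in \Gamma_\lambda}{\gamma(x)}$. In particular $M \geq 1$. Let $\Gamma \subset \wh{G}\times\wh{H}$ be the set with these fibres. Then $\pi_1$ is injective on $\Gamma$ and $\pi_2(\Gamma)=\wh{H}$.

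For each $y \in H$ the function $F_\Gamma(\cdot,y)$ is the image under $T$ of $|H|1_{\{-y\}}$, which has $L_p$-norm $|H|^{1-1/p}$. Hence (\ref{eqn.hyp}) holds with $L=|H|$. By Fubini's theorem it also holds, for each $t \in \N$, for the Cartesian power $\Gamma^t \subset \wh{G}^t\times\wh{H}^t$ with $M^t$ and $|H|^t$ in place of $M$ and $L$. Corollary \ref{cor.X} supplies a random variable $X$ in $\Gamma^t$ such that, with $\eta:=t\log|H|-\Ent[\pi_2(X)] \geq 0$,
\begin{equation}\label{eqn.final}
20d[X]+\eta \leq \frac{164\,t\log M}{2-p}+O_{p,\Gamma}(\log 2t).
\end{equation}
Since $\pi_1$ is injective on $\Gamma^t$, Proposition \ref{prop.ent} applies with $V=\wh{G}^t$ and $Y=\wh{H}^t$. By (\ref{eqn.rank}) the $q$-rank is additive over products, so its second part gives
\begin{equation*}
t\big(r_q(\wh{H})-r_q(\wh{G})\big) \leq 20d[X]+\eta
\end{equation*}
for every prime power $q$. Also $\Ent[m\pi_2(X)] \geq \Ent[\pi_2(X)]-\log|Y[m]|=t\log|m\cdot\wh{H}|-\eta$, so when $m \geq 2$ and $m\cdot\wh{G}$ is finite its first part gives
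\begin{equation*}
\frac{t}{\log m}\log\frac{|m\cdot\wh{H}|}{|m\cdot\wh{G}|} \leq 5d[X]+\frac{\eta}{\log m} \leq 20d[X]+\eta.
\end{equation*}
Combine each of these with (\ref{eqn.final}), divide by $t$, and let $t \rightarrow \infty$ to get the two bounds.

If instead $T:L_\infty(H) \rightarrow L_\infty(G)$, define $\Gamma$ in the same way. Then $(Tf)(x)=\int F_\Gamma(x,-y)f(y)dy$, so $\|F_\Gamma(x,\cdot)\|_{L_1(H)} \leq \|T\|_{\infty \rightarrow \infty}$ for every $x$. Thus (\ref{eqn.hyp}) holds with $p=1$ and $M=\|T\|_{\infty \rightarrow \infty}$, and the rest of the argument is unchanged.
\end{proof}

\section{Proofs of Theorems \ref{thm.main} and \ref{thm.upper}}

By Pontryagin duality a compact Abelian group is a quotient of $G$ exactly when its dual embeds in $\wh{G}$, and for our groups this can be read off from the ranks.

\begin{lemma}\label{lem.embed}
Suppose that $V$ and $Y$ are Abelian groups with $Y$ finite. Then $Y$ embeds in $V$ if and only if $r_q(Y) \leq r_q(V)$ for all prime powers $q$. If $Y^n$ embeds in $V$ for every $n$ then so does the direct sum of countably many copies of $Y$.
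\end{lemma}
\begin{proof}
The rank condition is clearly necessary, and for the rest we may treat one prime $\ell$ at a time. Write the $\ell$-part of the group to be embedded as $\bigoplus_i\Z/\ell^{k_i}\Z$, with $k_1 \geq k_2 \geq \cdots$ in the finite case. In either case the hypothesis gives $r_{\ell^{k_i}}(V) \geq i$ for all $i$. By (\ref{eqn.rank}) we can choose $v_1,v_2,\dots \in V$ in turn so that the $\ell^{k_i-1}v_i$ are linearly independent elements of $V[\ell]$. The homomorphism taking the $i$th generator to $v_i$ kills no element of order $\ell$, and so it is injective.
\end{proof}

For upper bounds we use the fact that any injection $\wh{H} \rightarrow \wh{G}$ extends linearly to an injective algebra homomorphism.

\begin{lemma}\label{lem.index}
Suppose that $G$ is an infinite compact Abelian group, $H$ is a finite Abelian group, and some subgroup $W$ of index $D$ in $\wh{H}$ embeds in $\wh{G}$. Then for $1 \leq p \leq 2$ there is an injective algebra homomorphism $T:L_p(H) \rightarrow L_p(G)$ of norm at most $D^{1/p-1/2}$.
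\end{lemma}
\begin{proof}
Let $\iota:W \rightarrow \wh{G}$ be the embedding, let $\lambda_1,\dots,\lambda_D$ represent the cosets of $W$, and take $\gamma_1,\dots,\gamma_D$ in distinct cosets of $\iota(W)$. Let $T$ extend the injection $\lambda_i+\chi \mapsto \gamma_i+\iota(\chi)$, where $\chi \in W$. It is an isometry for the $L_2$-norms, and $(Tf)(x)=\int F(x,-y)f(y)dy$ where
\begin{equation*}
F(x,y)=\Big(\sum_{i=1}^D{\gamma_i(x)\lambda_i(y)}\Big)\Big(\sum_{\chi \in W}{\iota(\chi)(x)\chi(y)}\Big).
\end{equation*}
For fixed $y$ the second factor is supported on a set of measure $1/|W|$, and $\|F(\cdot,y)\|_2^2=|H|$. By Cauchy--Schwarz $\|F(\cdot,y)\|_1 \leq \sqrt{D}$, so $\|T\|_{1 \rightarrow 1} \leq \sqrt{D}$. The Riesz--Thorin theorem gives the other values of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The existence of $N$ is the second part of Lemma \ref{lem.embed}. By the first part there is a prime power $q$ with $r_q(\wh{G}) \leq (N+1)r_q(\wh{H})-1$. In particular $r_q(\wh{H}) \geq 1$, and for $n>N$ we get
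\begin{equation*}
\Delta(G,H^n) \geq (n-N-1)r_q(\wh{H})+1 \geq n-N.
\end{equation*}
Trivially $\Delta(G,H^n) \geq n-N$ for $n=N$ too, so the lower bound follows from Theorem \ref{thm.lower} with $p=1$. The upper bound is Lemma \ref{lem.index} applied to the subgroup $\wh{H}^N$ of $\wh{H}^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
We begin with (2), where $m$ exists because $\wh{G}$ has bounded exponent \cite[\S\S2.5.3--2.5.4]{Rud}. Let $q=\ell^k$ be a prime power dividing $m$. Multiplication by $\ell$ takes the infinite group $(m/\ell)\cdot\wh{G}$ to the finite group $m\cdot\wh{G}$, so it has an infinite kernel, and $r_q(\wh{G})=\infty$ by (\ref{eqn.rank}). By Lemma \ref{lem.embed} the subgroup $\wh{H}[m]$ embeds in $\wh{G}$. Its index is $|m\cdot\wh{H}|$, and Lemma \ref{lem.index} applies.

For (1) put $\Delta:=\Delta(G,H)$ and write $H=\prod_i\Z/n_i\Z$ with $n_{i+1}$ dividing $n_i$. Let $H_0$ be the product of the factors with $i>\Delta$. For every $q$ we have
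\begin{equation*}
r_q(\wh{H_0})=\max\{0,r_q(\wh{H})-\Delta\} \leq r_q(\wh{G}),
\end{equation*}
so there is an embedding $\iota:\wh{H_0} \rightarrow \wh{G}$.

Let $I_n:L_p(\Z/n\Z) \rightarrow L_p(\T)$ take $y \mapsto \exp(2\pi iay/n)$ to $x \mapsto \exp(2\pi iax)$ for $0 \leq a<n$. For $1<p<\infty$ the Marcinkiewicz--Zygmund sampling inequality \cite[Chapter X, \S7]{Zyg} says that $\|I_n\|_{p \rightarrow p} \leq C_p$ for all $n$, while
\begin{equation}\label{eqn.dir}
\|I_n\|_{1 \rightarrow 1}=\int_{\T}\Big|\sum_{a=0}^{n-1}{\exp(2\pi iax)}\Big|dx \leq \int_{-1/2}^{1/2}\min\Big\{n,\frac{1}{2|x|}\Big\}dx \leq \log 2n.
\end{equation}
Let $T_0:L_p(H) \rightarrow L_p(\T^\Delta\times H_0)$ be the tensor product of $I_{n_1},\dots,I_{n_\Delta}$ and the identity. By Fubini's theorem its norm obeys the bound we want, and it remains to transfer $T_0$ to $G$.

Since $G$ is not torsion, $\wh{G}$ does not have bounded exponent. Given $R \in \N$, choose $\gamma \in \wh{G}$ of order greater than $|H_0|(2R+1)^\Delta$, possibly infinite. The homomorphism
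\begin{equation*}
\Z^\Delta\times\wh{H_0} \rightarrow \wh{G};\ (a,\chi) \mapsto \Big(\sum_{i=1}^{\Delta}{a_i(2R+1)^{i-1}}\Big)\gamma+\iota(\chi)
\end{equation*}
kills no non-zero $(a,\chi)$ having all $|a_i| \leq R$. Let $\Phi_R:G \rightarrow \T^\Delta\times H_0$ be its dual and put $T_Rf:=(T_0f)\circ\Phi_R$. For $R \geq e_H$ the map $T_R$ takes distinct characters to distinct characters, so it is an injective algebra homomorphism. As $R \rightarrow \infty$ we have $\int g\circ\Phi_R \rightarrow \int g$ for every character $g$, hence for every continuous $g$, and uniformly for $g$ in any compact subset of $C(\T^\Delta\times H_0)$. The set $\{|T_0f|^p:\|f\|_p \leq 1\}$ is compact, so $\|T_R\|_{p \rightarrow p} \rightarrow \|T_0\|_{p \rightarrow p}$ as required.
\end{proof}

\section{Proof of Corollary \ref{cor.walsh}}

Here all the fibres are single points, so the obstacle described in the introduction does not arise, and the argument is close to that of \cite[\S3]{San19}.

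\begin{proof}[Proof of Corollary \ref{cor.walsh}]
Let $T$ be an isomorphism extending a bijection $\sigma:\wh{H} \rightarrow \wh{\D}$. If $p>2$ then the adjoint of $T^{-1}$ for the usual sesquilinear pairing extends $\sigma$ at the conjugate exponent, so we may take $1 \leq p<2$.

Suppose that $\lambda \in \wh{H}$ has infinite order, and for large $L$ put $\Gamma:=\{(\sigma(a\lambda),a\lambda):0 \leq a<L\}$. Each $F_\Gamma(\cdot,y)$ is the image under $T$ of a translate of $f(y):=\sum_{0 \leq a<L}{\lambda(y)^a}$. We have $\|f\|_\infty=L$, and $\|f\|_1 \leq \log 2L$ by (\ref{eqn.dir}), since $\lambda$ is uniformly distributed on the circle. Hence (\ref{eqn.hyp}) holds with $M=\|T\|\log 2L$, and Corollary \ref{cor.X} gives $X$ in $\Gamma$ with
\begin{equation*}
20d[X]+\log L-\Ent[\pi_2(X)]=O_{p,T}(\log\log L).
\end{equation*}
But $2\cdot\wh{\D}$ is trivial, so $\Ent[\pi_2(X)]=\Ent[2\pi_2(X)] \leq 5d[X]$ by Proposition \ref{prop.ent}. This is a contradiction for large $L$, and so $\wh{H}$ is torsion.

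The span in $L_p(H)$ of a finite subgroup $Y \leq \wh{H}$ is an isometric copy of $L_p(\wh{Y})$, on which $T$ is an injective algebra homomorphism. Theorem \ref{thm.lower} gives $|2\cdot Y| \leq \|T\|^{164/(2-p)}$, and it follows that $2\cdot\wh{H}$ is finite. Therefore $\wh{H}$ has bounded exponent and is a direct sum of cyclic groups \cite[B8]{Rud}, all but finitely many of order $2$. As $\wh{H}$ is countably infinite, $H$ has the stated form.

Conversely, if $H=\D\times H_0$ with $H_0$ finite then $\wh{H}$ is a disjoint union of $|H_0|$ cosets of $\wh{\D}$. By repeated halving we can also partition $\wh{\D}$ into $|H_0|$ cosets of subgroups isomorphic to $\wh{\D}$. Match the two families of cosets by affine bijections. Each of these induces an isometry between the corresponding closed spans in $L_p$, and the Fourier projection onto a coset is a contraction. So the resulting bijection extends to an isomorphism.
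\end{proof}

\section*{Concluding remarks}

We have not tried to optimise the number $164$, and we do not determine the best base in Theorem \ref{thm.main}. For $p=1$ some dependence on $e_H$ is needed in Theorem \ref{thm.upper}: we have $\Delta(\T,\Z/m\Z)=1$ for $m \geq 2$, whereas $\kappa_1(\T,\Z/m\Z)=\Omega(\log m)$ by the solution of Littlewood's conjecture \cite{Kon,MPS}. We do not know whether $\kappa_1(\T,(\Z/m\Z)^n) \geq (\log m)^{cn}$ for an absolute $c>0$.

The conjecture at the end of \cite{San19} concerns a subset $B$ of a finite Abelian group $Z=\wh{G}$ whose algebra norm $\|1_B\|_{A(Z)}=\int_G|\sum_{\gamma \in B}{\gamma(x)}|dx$ is at most $M$. It asserts that $B$ splits into $M^{O(1)}$ sets of doubling $M^{O(1)}$. We do not prove this. Its relevance to embeddings is that one of the pieces would have a large image under any given homomorphism, and that consequence does follow from Proposition \ref{prop.energy}.

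\begin{proposition*}
Suppose that $\pi:Z \rightarrow Y$ is a homomorphism of finite Abelian groups, $M \geq 2$, and $B \subset Z$ is non-empty with $\|1_B\|_{A(Z)} \leq M$. Then there is $B' \subset B$ with $|B'+B'| \leq M^{O(1)}|B'|$ and $|\pi(B')| \geq M^{-O(1)}|\pi(B)|$.
\end{proposition*}
\begin{proof}
The set $\Gamma:=\{(b,\pi(b)):b \in B\}$ satisfies (\ref{eqn.hyp}) with $p=1$. Let $\nu$ be as in the proof of Proposition \ref{prop.energy}. If $w \leq |\Gamma_\lambda|<2w$ then $\sum_{\gamma \in \Gamma_\lambda}{\gamma(x)}$, being a Fourier coefficient of $F_\Gamma(x,\cdot)$, has modulus at most $\min\{\nu(x),2w\}$. By Parseval's identity
\begin{equation*}
1 \leq \int\min\{\nu^2/w,4w\}.
\end{equation*}
The sum of the integrand over all powers of two $w$ is at most $8\nu$, so the fibres occupy at most $8M$ dyadic ranges. Proposition \ref{prop.energy} with $J=8M$ now gives $w$ and $A \subset \Gamma$ with $E(A) \geq |A|^3/(32M^5)$, with $|A| \geq w|\pi(B)|/(8M)$, and with all fibres of size at most $2w$. The Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.31]{TV} provides $A' \subset A$ with $|A'| \geq M^{-O(1)}|A|$ and $|A'+A'| \leq M^{O(1)}|A'|$. Since $|\pi_2(A')| \geq |A'|/(2w)$, we can take $B':=\pi_1(A')$.
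\end{proof}

\end{document}
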